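\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{HP}{Measure Problem}
\newtheorem*{CP}{Continuity Problem}
\newtheorem*{IP}{Isometry Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmks*}{Remarks}
\usepackage{hyperref}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
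\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bid}{Bid}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Extending Representations of Proper Groupoids\\ without Haar Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the local extension theorem for isotropy representations of every locally compact Hausdorff groupoid with proper anchor map. No Haar system is needed, the source map need not be open, and the target may be any Banach--Lie group. We settle Trentinaglia's questions about strongly continuous and about isometric representations, and deduce Tannaka duality for all compact Hausdorff groupoids. We also show that the defect allowed in the almost representation theorem is an absolute constant, independent of the norm of the almost representation.
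\end{abstract}

\section{Introduction}\label{sec:intro}

The representation theory of a proper groupoid $G\tto X$ can be compared with that of its compact isotropy groups $G(x)$ only if representations of $G(x)$ can be continued to nearby base points. Trentinaglia's \emph{local extension theorem} \cite[Thm.~9]{Tre24} does this. It says that a uniformly (that is, norm) continuous $\sigma$-representation of $G(x)$ on a Banach module $\bE$ extends to a uniformly continuous $\sigma$-representation of $G|V$ on $V\times\bE$, for some neighborhood $V$ of $x$. The groupoid is assumed to carry a Haar system and a cutoff function, and the multiplier to satisfy $\abs{\sigma^{-1}}=1/\abs{\sigma}$. Three problems remain, the last two of which are raised in the remarks following that theorem.

\begin{HP} Does local extension follow from properness of the map $(t,s):G\to X\times X$ alone? \end{HP}

\begin{CP} Can uniform continuity be replaced by strong continuity? \end{CP}

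\begin{IP} Does an isometric representation have an isometric local extension? \end{IP}

The first problem concerns a large class of groupoids. A Haar system forces the source map to be open, and even openness does not guarantee that one exists \cite{Dei16}. Openness is easily lost on passing to a closed subgroupoid, or on restricting to a closed subset of the base. The related results known to us also stay within the open case. They deal with compact transitive groupoids \cite{EK20}, with open proper bundles of abelian groups \cite{AHK26}, or with the extension of bundles equivariant under a compact Lie group \cite{Chi25}.

Our main result, Theorem~\ref{thm:local}, answers the measure problem affirmatively. It also removes the condition on the multiplier, replaces the point $x$ by any compact set, and replaces the linear group by any Banach--Lie group. The last improvement gives a positive answer to the isometry problem for real, complex and quaternionic coefficients (Corollary~\ref{cor:linear}). For general Banach algebra coefficients the answer is negative (Example~\ref{exm:isometry}). The continuity problem has a negative answer as posed, even for unitary representations and compact metrizable transformation groupoids (Example~\ref{exm:strong}). However, the obstruction disappears once the trivial bundle is given up: \emph{every} strongly continuous isotropy representation extends to a representation on a Banach bundle (Theorem~\ref{thm:global}). This extension always exists locally, and it exists globally if $s$ is open or $X$ is $\sigma$-compact. Under either of these two conditions we also obtain Tannaka duality (Theorem~\ref{thm:tannaka}).

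We strengthen the \emph{almost representation theorem} \cite[Thm.~4]{Tre24} as well. That theorem finds a representation within distance $4br$ of a pseudorepresentation of bound $b$ and defect $r$, provided $r\le\min\{1/4,b^{-2}/9\}$. The admissible defect depends on the bound in the earlier theorems of de~la~Harpe and Karoubi \cite{dlHK77} and Johnson \cite{Joh88} too. For isometric multipliers, Theorem~\ref{thm:almost} reaches the same conclusion from $r\le1/4$ alone, and Theorem~\ref{thm:almost*} is a version without Haar systems. The order $br$ of the distance is optimal. We do not determine the optimal numerical threshold, which lies between $1/4$ and $3/4$ (Example~\ref{exm:sharp}). Nor do we know whether the global results hold when $s$ is not open and $X$ is not $\sigma$-compact.

A few words on the origin of the methods are in order. Our replacement for a Haar system (Lemma~\ref{lem:haar}) is a family of measures which is only approximately invariant and only approximately carried by the source fibers. It is built by the partition of unity argument familiar from Michael's selection theorem \cite{Mic56}. The recursion by which we prove Theorem~\ref{thm:local} is, when exact averages are available, that of Grove, Karcher and Ruh \cite{GKR74}, Kazhdan \cite{Kaz82} and Zung \cite{Zun06}; Chirvasitu \cite{Chi24} treats compact groups with Banach--Lie targets. For Theorem~\ref{thm:almost} we use convolution by the almost representation. This is in the spirit of \cite{dlHK77}, where the regular representation is combined with holomorphic functional calculus, but we take normalized powers of the convolution operator, and a two-term recursion keeps the bound out of the threshold. Example~\ref{exm:strong} adapts a construction of Dixmier and Douady \cite{DD63}. The framework, the procedure of extension by zero, and the plan of section~\ref{sec:tannaka} are taken from \cite{Tre24}.

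\section{Proper groupoids and approximate Haar systems}\label{sec:prelim}

\paragraph*{Groupoids.} By a \emph{groupoid} $G\tto X$ we mean a topological groupoid whose arrow space is locally compact Hausdorff. We write $s,t$ for source and target, $1x$ for units, $G_x=s^{-1}(x)$, $G^x=t^{-1}(x)$, $G|Y=s^{-1}(Y)\cap t^{-1}(Y)$, $G(x)=G|\{x\}$ and $GY=t(s^{-1}Y)$. In contrast with \cite{Tre24}, we call $G$ \emph{proper} as soon as $(t,s)$ is a proper map.

Let $G$ be proper and $Y\subset X$ compact. Then $G|Y$ is compact, the map $t:s^{-1}(Y)\to X$ is proper, and $GY$ is closed. By the finite intersection property, an open set containing $G|Y$ contains $G|C$ for some compact neighborhood $C$ of $Y$, and likewise for composable pairs. If $G$ is compact, the orbit space $X/G$ is compact Hausdorff.

We call a proper groupoid \emph{tame} if $s$ is open or $X$ is $\sigma$-compact. Compact groupoids, second countable proper groupoids, and the proper groupoids of \cite{Tre24} are all tame.

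\paragraph*{Banach bundles.} Banach bundles are those of Fell, with continuous norm. We write $\Sec(X;E)$ for the space of continuous sections. We use the following standard facts over locally compact bases; see \cite[\S10]{Fel77} and \cite[Lems.~1--2]{Tre24}.
\begin{itemize}
\item[(B1)] Given a family of Banach spaces, a vector space of sections which have continuous norm and are dense in each fiber determines a unique Banach bundle topology making them continuous.
\item[(B2)] (Tietze.) A continuous section over a compact set extends to a global one with the same supremum norm.
\item[(B3)] A fiberwise linear map is a morphism if and only if it is locally bounded and preserves the continuity of sections. It suffices to test a fiberwise dense family of sections. Locally uniform limits of morphisms are morphisms, and so is a locally bounded fiberwise inverse of a morphism.
\item[(B4)] Let $Z,Z'$ be compact, let $F\to Z$ be a Banach bundle, and let $\vartheta(z,z')\in F_z$ be continuous. Then $\int\vartheta(z,z')\,d\lambda(z')$ is continuous in $(z,\lambda)\in Z\times\Prob(Z')$.
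\end{itemize}
Here $\Prob$ denotes the Radon probability measures with the weak$^*$ topology. Statement (B4) follows by approximating $\vartheta$ uniformly by finite sums of terms $\varphi(z')\zeta(z)$.

\paragraph*{Multipliers.} Banach algebras are real and unital, with $\abs1=1$, and modules satisfy $\abs{ae}\le\abs a\abs e$. Let $A\to X$ be a bundle of Banach algebras on which $G$ acts continuously by isometric isomorphisms. A \emph{multiplier} is a continuous family of central units $\sigma(g,h)\in A_{tg}$, equal to $1$ when $g$ or $h$ is a unit arrow, such that
\begin{equation}\label{eq:cocycle}
\sigma(g,h)\,\sigma(gh,k)=g\sigma(h,k)\,\sigma(g,hk).
\end{equation}
It is \emph{isometric} if $\abs\sigma=\abs{\sigma^{-1}}=1$. A \emph{pseudorepresentation} on a Banach $A$-module bundle $E$ is a morphism $T:s^*E\to t^*E$ with $T(g)(ae)=ga\cdot T(g)e$. It is a \emph{$\sigma$-representation} if $T(1x)=\id$ and $T(g)T(h)=\sigma(g,h)T(gh)$. For a group, this is a strongly continuous $\sigma$-representation. Outside Theorem~\ref{thm:almost}, $A$ is a fixed algebra $\bA$ with trivial action. A pseudorepresentation on a trivial bundle $X\times\bE$ is \emph{uniformly continuous} if it is a norm continuous map $G\to\End_{\bA}(\bE)$.

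\paragraph*{Approximate Haar systems.} Let $G$ be compact. Put $P=\Prob(G)$, and let $P_x$ consist of the measures carried by $G_x$. For $\lambda\in P_{th}$ let $\lambda h\in P_{sh}$ be its image under $k\mapsto kh$. We call the triples $(h,\lambda,\lambda h)$, $\lambda\in P_{th}$, \emph{exact}. The map $(h,\lambda)\mapsto\lambda h$ is continuous: for $\varphi\in C(G)$, extend $\varphi(kh)$ to $G\times G$ and use (B4). Hence the exact triples form a compact set $I\subset G\times P\times P$, whose fibers $I_h$ over $G$ are convex.

\begin{lem}\label{lem:haar} Let $G\tto X$ be compact, let $Y\subset X$ be closed, and let $\mathcal U\subset G\times P\times P$ be an open set containing $I$. There is a continuous map $\nu:X\to P$ such that $(h,\nu_{th},\nu_{sh})\in\mathcal U$ for all $h\in G$, and such that $\nu_y$ is carried by $t^{-1}(Y)$ for all $y\in Y$. \end{lem}

\begin{proof} We may assume that the fibers of $\mathcal U$ over $G$ are convex. Indeed, given $(h,p)\notin\mathcal U$, the Hahn--Banach theorem provides a continuous affine function $\ell$ on $P\times P$ which is positive at $p$ and negative on $I_h$. As $I$ is compact, $\ell$ is negative on $I_{h'}$ for all $h'$ in a closed neighborhood $N$ of $h$. Finitely many of the closed sets $N\times\{\ell\ge0\}$ cover the complement of $\mathcal U$, and we replace $\mathcal U$ by the complement of their union.

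Let $O$ be an orbit. Choose $x\in O$, taking $x\in Y$ if $O$ meets $Y$, and let $\mu$ be the Haar probability of $G(x)$. For $g\in G^x$ the measure $\mu g$ depends only on $sg$; call it $\mu_{sg}$. The map $y\mapsto\mu_y$ is continuous on $O$, because $s:G^x\to O$ is a quotient map. The triple $(h,\mu_{th},\mu_{sh})$ is exact for every $h\in G|O$.

Take a finite partition of unity $\{\psi_j\}$ on $X$ and points $y_j\in O$, and put $\nu^O_y=\sum_j\psi_j(y)\mu_{y_j}$ for $y\in X$. With suitable choices, $\nu^O_y-\mu_y$ lies in a prescribed convex weak$^*$ neighborhood of zero for all $y\in O$. By compactness we can thus arrange that $(h,\nu^O_{th},\nu^O_{sh})\in\mathcal U$ for $h\in G|O$. The arrows $h$ for which this fails form a compact set. So it holds for all arrows over some open neighborhood $N_O$ of $O$ in $X/G$. If $O$ misses $Y$, we take $N_O$ disjoint from the image of $Y$. If $O$ meets $Y$, every $\nu^O_y$ is carried by $G^x\subset t^{-1}(Y)$.

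Finally let $\{\varphi_i\}$ be a finite partition of unity on $X/G$ subordinate to some of the sets $N_{O}$, say $N_{O_i}$, and put $\nu_y=\sum_i\varphi_i(Gy)\,\nu^{O_i}_y$. The coefficients at $th$ and at $sh$ are equal, so convexity gives the conclusion. \end{proof}

\begin{rmk}\label{rmk:transfer} We use the lemma as follows. Let $z\mapsto h(z)\in G$ be a continuous map on a compact space. Suppose that an open condition on $(z,\lambda,\lambda')$ holds whenever $(h(z),\lambda,\lambda')$ is exact. The set where it fails has compact image in $G\times P\times P$, disjoint from $I$. So $\nu$ can be chosen to make the condition hold at $(z,\nu_{th(z)},\nu_{sh(z)})$ for all $z$. Finitely many conditions can be imposed at once. Taking $h(z)$ to be a unit $1y(z)$ covers conditions on a single measure $\lambda\in P_{y(z)}$. If moreover $y(z)$ always lies in $Y$, we need only check measures carried by $t^{-1}(Y)$, since the others form an open set which $\nu$ avoids over $Y$. We refer to all this as \emph{transfer}. \end{rmk}

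The next lemma is a first application. For groupoids with a Haar system such statements are standard; cf.~\cite{EM09} and \cite[Lem.~19]{Tre24}.

\begin{lem}\label{lem:sections} Let $G\tto X$ be tame and $Y\subset X$ compact.
\begin{itemize}
\item[(a)] For each invariant open set $U\supset Y$ there is an invariant continuous function $c:X\to[0,1]$ with $c=1$ on $Y$ and $\supp c\subset U$.
\item[(b)] If $\rho$ is a representation of $G$ on a Banach bundle $F$, with trivial multiplier, then each continuous $G|Y$-invariant section over $Y$ extends to a continuous invariant section over $X$.
\end{itemize} \end{lem}

\begin{proof} We first prove (b) for compact $G$. Let $\xi$ be any continuous extension, and put $d(\xi)=\sup_k\abs{\rho(k)^{-1}\xi(tk)-\xi(sk)}$. By (B2) there is a continuous $\vartheta(y,k)\in F_y$ on $X\times G$ with $\vartheta(sk,k)=\rho(k)^{-1}\xi(tk)$. Put $\xi_\lambda(y)=\int\vartheta(y,k)\,d\lambda(k)$. For $\lambda\in P_y$ and $th=y$ we have
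\[
\rho(h)^{-1}\xi_\lambda(y)=\xi_{\lambda h}(sh),\qquad \abs{\xi_\lambda(y)-\xi(y)}\le d(\xi).
\]
Also $\xi_\lambda(y)=\xi(y)$ if $y\in Y$ and $\lambda\in P_y$ is carried by $t^{-1}(Y)$. By transfer, $y\mapsto\xi_{\nu_y}(y)$ satisfies these three relations up to an arbitrarily small error. A small correction by (B2) restores the prescribed values on $Y$. Thus for each $\eta>0$ there is an extension $\xi'$ with $d(\xi')<\eta$ and $\sup\abs{\xi'-\xi}<d(\xi)+\eta$. Repeating this with summable $\eta$'s, we obtain a uniformly convergent sequence whose limit is invariant.

Let $X$ be $\sigma$-compact, and exhaust it by compact sets $X_0=Y,X_1,\dots$, each in the interior of the next. Successive extension proves (b). For (a), start from the constant $1$ on $Y$, and extend at each stage from $X_n\cup(X_{n+1}\smallsetminus U)$ to $X_{n+1}$, with value $0$ outside $U$. If $f$ is the resulting function, truncate $2f-1$ to $[0,1]$.

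Let $s$ be open. Then $X/G$ is locally compact Hausdorff, which gives (a). For (b), extend the section invariantly to a compact neighborhood of $Y$ with interior $V$. The formula $\xi(tg)=\rho(g)\xi(sg)$ extends it to the open set $GV$, continuously because $t:s^{-1}(V)\to GV$ is open. Now multiply by a function as in (a). \end{proof}

\section{The almost representation theorem}\label{sec:almost}

\begin{defn} Let $T$ be a pseudorepresentation and $\sigma$ a multiplier. With all suprema taken along the orbit of $x$, put $m(x)=\sup\abs{\sigma(g,h)^{-1}}$, which we assume finite, and
\begin{align*}
b(T,x)&=\sup\norm{T(g)},\\
r(T,x)&=\max\bigl\{\sup\norm{\id-T(1y)},\ m(x)^2\sup\norm{T(g)T(h)-\sigma(g,h)T(gh)}\bigr\}.
\end{align*} \end{defn}

For isometric $\sigma$ we have $m=1$. Then $b$ is the bound of \cite[Def.~3]{Tre24} and $r$ is at most the defect defined there, so the following theorem contains \cite[Thm.~4]{Tre24} in that case. For other multipliers the two defects are weighted differently, and we claim no comparison.

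\begin{thm}\label{thm:almost} Let $G\tto X$ have a Haar system and a cutoff function, as in \cite{Tre24}. Let $T$ be a pseudorepresentation on a Banach $A$-module bundle $E$, with $r(T,x)\le1/4$ for all $x$. There is a $\sigma$-representation $R$ on $E$ such that
\[
\norm{R(g)-T(g)}\le4\,b(T,sg)\,r(T,sg)\qquad(g\in G).
\]
If $E$ is locally trivial and $T$ is uniformly continuous in the sense of \cite[\S2]{Tre24}, then so is $R$. \end{thm}

\begin{thm}\label{thm:almost*} Let $G\tto X$ be any compact groupoid, and let $T:G\to\End_{\bA}(\bE)$ be norm continuous. Put $b=\sup_xb(T,x)$, and suppose that $r=\sup_xr(T,x)\le1/4$. For every $\epsilon>0$ there is a uniformly continuous $\sigma$-representation $R$ with $\sup_g\norm{R(g)-T(g)}\le4br+\epsilon$. \end{thm}

\subsection*{Proof of the almost representation theorems}

Both rest on a lemma about integral kernels.

\begin{lem}\label{lem:kernel} Let $E$ be a Banach bundle over a compact space $\Omega$, and let $\lambda\in\Prob(\Omega)$. Let $K(g,k):E_k\to E_g$ be a bundle morphism over $\Omega\times\Omega$ with $\norm{K(g,k)}\le B$ and
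\[
\norm{K(g,g)-\id}\le1/4,\qquad\norm{K(g,k)K(k,l)-K(g,l)}\le r\le1/4 .
\]
Put $K_1=K$ and $K_{n+1}(g,l)=\int K(g,k)K_n(k,l)\,d\lambda(k)$, the integral being strong. Then $K_n(l,l)$ is invertible, with inverse of norm at most $2^{n+2}B/(n+2)$. The operators $L_n(g,l)=K_n(g,l)K_n(l,l)^{-1}$ satisfy
\begin{gather}
\norm{L_n(g,l)-K(g,l)}\le4r\sup\nolimits_k\norm{K(k,l)},\label{eq:near}\\
\norm{L_{n+1}(g,l)-L_n(g,l)}\le C/n^2,\qquad\norm{L_n(g,k)L_n(k,l)-L_n(g,l)}\le C/n^2,\label{eq:conv}
\end{gather}
where $C$ depends only on $B$. \end{lem}

\begin{proof} Give $\Sec(\Omega;E)$ the supremum norm, and put
\[
Qf(g)=\int K(g,k)f(k)\,d\lambda(k),\qquad p(f)=\sup_{g,k}\abs{f(g)-K(g,k)f(k)}.
\]
Then $p$ is a seminorm, and directly from the definitions
\begin{equation}\label{eq:basic}
\norm{Qf-f}\le p(f),\qquad p(Qf)\le r\norm f,\qquad p\bigl(K(\cdot,l)e\bigr)\le r\abs e .
\end{equation}

\emph{Growth.} Fix $l$ and $e\in E_l$. Put $f_n=K_n(\cdot,l)e$, $a_n=\norm{f_n}$, and $a_0=\abs e$. By \eqref{eq:basic}, $p(f_n)\le ra_{n-1}$ and $a_{n+1}\ge a_n-a_{n-1}/4$ for $n\ge1$. Since $a_1\ge\frac34a_0$, induction gives
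\begin{equation}\label{eq:growth}
a_n\ge\frac{n+2}{2(n+1)}\,a_{n-1},\qquad\text{hence}\qquad a_n\ge\frac{n+2}{2^{n+1}}\,\abs e .
\end{equation}
In particular $p(f_n)\le2ra_n\le a_n/2$. As $\norm{f_n-K(\cdot,l)f_n(l)}\le p(f_n)$, it follows that
\begin{equation}\label{eq:eval}
a_n\le2\norm{K(\cdot,l)f_n(l)},\qquad\norm{f_n-K(\cdot,l)f_n(l)}\le4r\norm{K(\cdot,l)f_n(l)} .
\end{equation}

\emph{Invertibility.} Let $f=(1-\tau)f_n+\tau f_{n+1}$ with $0\le\tau\le1$. Put $\theta=2(n+1)/(n+2)$, so that $\theta\ge1$ and $a_{n-1}\le\theta a_n$. Then $\norm f\ge a_n-p(f_n)\ge(1-\theta/4)a_n$ and $p(f)\le\theta a_n/4$. Therefore
\[
B\abs{f(l)}\ge\norm f-p(f)\ge a_n/(n+2)\ge2^{-n-1}\abs e .
\]
So the operators on the segment from $K_n(l,l)$ to $K_{n+1}(l,l)$ are uniformly bounded below. By the method of continuity, if one of them is invertible then all are. Since $K_1(l,l)$ is invertible, so is every $K_n(l,l)$. As $f_n(l)=K_n(l,l)e$, the bound on the inverse follows from \eqref{eq:growth} and \eqref{eq:eval}. From \eqref{eq:eval} we also get \eqref{eq:near} and $\norm{L_n(g,l)}\le2B$.

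\emph{Decay.} We claim that
\begin{equation}\label{eq:decay}
\norm{Q^Nu}\le\frac{\norm u}{2^N(N+1)}\qquad\text{whenever $Q^Nu$ vanishes at some point.}
\end{equation}
Let $N\ge1$ and $c_j=\norm{Q^{N-j}u}$. The vanishing gives $c_0\le p(Q^Nu)\le c_1/4$. By \eqref{eq:basic}, $c_j\le c_{j-1}+c_{j+1}/4$ for $1\le j<N$. Induction gives $c_{j-1}\le\frac{j}{2(j+1)}c_j$ for $1\le j\le N$, and the claim follows on multiplying these inequalities.

Now consider the two sections
\begin{align*}
u&=K_2(\cdot,l)K_{n+1}(l,l)^{-1}e-K(\cdot,l)K_n(l,l)^{-1}e,\\
u'&=K(\cdot,k)K_n(k,k)^{-1}L_n(k,l)e-K(\cdot,l)K_n(l,l)^{-1}e .
\end{align*}
Both have norm at most $C'2^n\abs e/n$, with $C'$ depending only on $B$. The section $Q^{n-1}u=(L_{n+1}-L_n)(\cdot,l)e$ vanishes at $l$. The section $Q^{n-1}u'=L_n(\cdot,k)L_n(k,l)e-L_n(\cdot,l)e$ vanishes at $k$. So \eqref{eq:decay} gives \eqref{eq:conv}. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}] For $g,k\in G_x$ put
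\[
K(g,k)=\sigma(gk^{-1},k)^{-1}T(gk^{-1}):E_{tk}\to E_{tg}.
\]
Then $K(g,g)=T(1tg)$ and $K(g,1x)=T(g)$. Writing $u=gk^{-1}$ and $v=kl^{-1}$, we get from \eqref{eq:cocycle}
\begin{gather*}
K(g,k)K(k,l)-K(g,l)=\sigma(u,v)^{-1}\sigma(uv,l)^{-1}\bigl[T(u)T(v)-\sigma(u,v)T(uv)\bigr],\\
K(gh,kh)=\sigma(g,h)^{-1}K(g,k)\,\sigma(k,h).
\end{gather*}
Let $\lambda$ be a compactly supported probability on $G_x$. By the first identity, Lemma~\ref{lem:kernel} applies with $r=r(T,x)$ on any compact $\Omega\subset G_x$ containing $\supp\lambda$. The resulting operators $K_n^\lambda$, $L_n^\lambda$ do not depend on $\Omega$. The second identity passes to them:
\[
L_n^{\lambda h}(gh,lh)=\sigma(g,h)^{-1}L_n^\lambda(g,l)\,\sigma(l,h).
\]
Put $R_n^\lambda(g)=L_n^\lambda(g,1x)$. Then $R_n^\lambda(g)=\sigma(g,h)L_n^{\lambda h}(gh,h)$, and the lemma gives
\begin{equation}\label{eq:Rn}
\begin{gathered}
R_n^\lambda(1x)=\id,\qquad\norm{R_n^\lambda(g)-T(g)}\le4\,b(T,x)\,r(T,x),\\
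\norm{R_n^\lambda(g)R_n^{\lambda h}(h)-\sigma(g,h)R_n^{\lambda h}(gh)}\le\abs{\sigma(g,h)}\,C/n^2 .
\end{gathered}
\end{equation}
The constant $C$ is uniform as long as $g$, $h$ and $\supp\lambda$ stay in a compact subset of $G$.

Let $\{\mu^x\}$ be the Haar system and $c$ a normalized cutoff function. Let $\nu_x$ be the image of $c(sh)\,d\mu^x(h)$ under inversion. These are probabilities on the $G_x$, their supports stay in a compact set when $x$ does, and $\nu_{th}h=\nu_{sh}$. Integration against them preserves the continuity of sections \cite[\S3]{Tre24}. Together with (B3) and the bound on the inverses, this shows that $R_n(g)=R_n^{\nu_{sg}}(g)$ is a pseudorepresentation. By \eqref{eq:conv} the $R_n$ converge locally uniformly, and by \eqref{eq:Rn} the limit is the required $\sigma$-representation. Products, integrals, inverses and locally uniform limits all preserve norm continuity in local trivializations, which proves the last assertion. \end{proof}

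\begin{proof}[Proof of Theorem \ref{thm:almost*}] Extend the kernel $K$ of the preceding proof to a continuous map $G\times G\to\End_{\bA}(\bE)$. Then $K_n^\lambda(g,l)$ is defined and continuous on $P\times G\times G$. So $R_n^\lambda(g)$ is defined and continuous on the open set of pairs $(\lambda,g)$ where $K_n^\lambda(1sg,1sg)$ is invertible. This set contains all pairs with $\lambda\in P_{sg}$, and for these \eqref{eq:Rn} holds.

Given $\eta>0$, fix $n$ so large that the last bound in \eqref{eq:Rn} is always less than $\eta$. By transfer there is a $\nu$ for which $T'(g)=R_n^{\nu_{sg}}(g)$ is defined for all $g$ and satisfies
\[
T'(1x)=\id,\qquad\norm{T'(g)-T(g)}<4br+\eta,\qquad\norm{T'(g)T'(h)-\sigma(g,h)T'(gh)}<\eta .
\]
Apply the same step to $T'$, and so on, with $\eta$'s decreasing fast enough. The resulting sequence converges uniformly to a $\sigma$-representation within distance $4br+\epsilon$ of $T$. \end{proof}

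\section{The local extension theorem}\label{sec:local}

Let $\Gamma$ be a Banach--Lie group. A \emph{multiplier with values in $\Gamma$} is a continuous map $\sigma$ from composable pairs to the center of $\Gamma$, equal to $1$ when an argument is a unit, which satisfies \eqref{eq:cocycle} for the trivial action. A \emph{$\sigma$-homomorphism} is a continuous $\Gamma$-valued map $S$ with $S(g)S(h)=\sigma(g,h)S(gh)$. It automatically sends units to $1$. The following is our main theorem.

\begin{thm}\label{thm:local} Let $G\tto X$ be a locally compact Hausdorff groupoid with proper anchor map, let $Y\subset X$ be compact, and let $\sigma$ be a multiplier for $G$ with values in a Banach--Lie group $\Gamma$. Every $\sigma$-homomorphism $S:G|Y\to\Gamma$ extends to a $\sigma$-homomorphism $G|V\to\Gamma$, for some open neighborhood $V$ of $Y$. \end{thm}

Before the proof we draw the consequences for linear representations. We say that an $\bA$-valued multiplier is of \emph{compact type} if its values lie in a compact group $Z_0$ of central units of norm one. The trivial multiplier is of compact type. So is every isometric multiplier if $\bA$ is finite-dimensional, in particular if $\bA=\R$, $\C$ or $\mathbb H$.

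\begin{cor}\label{cor:linear} Let $G\tto X$ be proper, let $\sigma$ be any $\bA$-valued multiplier, and let $S$ be a $\sigma$-representation of $G(x)$ on a Banach $\bA$-module $\bE$. In each of the following cases, $S$ extends to a $\sigma$-representation $R$ of $G|V$ on $V\times\bE$, for some open $V\ni x$.
\begin{itemize}
\item[(a)] $S$ is uniformly continuous. Then $R$ can be taken uniformly continuous.
\item[(b)] $S$ is uniformly continuous and isometric, and $\sigma$ is of compact type. Then $R$ can be taken uniformly continuous and isometric, with values in $Z_0\cdot S(G(x))$.
\item[(c)] $G(x)$ is a Lie group and $\bA$ is finite-dimensional. Here $S$ need only be strongly continuous.
\end{itemize} \end{cor}

\begin{proof} For (a) take $\Gamma=\GL_{\bA}(\bE)$, the group of units of the Banach algebra $\End_{\bA}(\bE)$.

For (b) take $\Gamma=Z_0\cdot S(G(x))$. This is a norm compact group of isometries. It has no small subgroups, so it is a Lie group.

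For (c) let $Z$ be the group of central units of $\bA$. Take $\Gamma=Z\times G(x)$ with the product $(z,k)(z',k')=(zz'\sigma(k,k'),kk')$. This topological group is locally Euclidean, hence a Lie group \cite{MZ55}. Extend the $\sigma$-homomorphism $k\mapsto(1,k)$, and compose with the strongly continuous representation $(z,k)\mapsto zS(k)$. \end{proof}

\begin{rmks*} Case (a) is \cite[Thm.~9]{Tre24} without its hypotheses on measures and on the multiplier. If $G(x)$ is a Lie group, taking $\Gamma=G(x)$ yields a continuous homomorphic retraction $G|V\to G(x)$. For Lie groupoids such a retraction is the main step in Zung's linearization theorem \cite{Zun06}. Properness cannot be weakened to compactness of the isotropy groups (Example~\ref{exm:proper}). \end{rmks*}

\subsection*{Proof of the local extension theorem}

Fix a norm on the Lie algebra $\mathfrak g$ of $\Gamma$. We use the estimate $\log(e^ae^{a'})=a+a'+O(\norm a\norm{a'})$ for small $a,a'$, and the norm continuity of $\Ad$. For a continuous map $T$ from a groupoid to $\Gamma$ put
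\[
W(g,h)=T(h)^{-1}T(g)^{-1}\sigma(g,h)T(gh),\qquad w=\log W,
\]
the latter when $W$ is close to $1$. Choose $\beta$ with $\norm{\Ad S(g)^{-1}}<\beta$ on $G|Y$. All constants below depend only on $\Gamma$ and $\beta$.

\emph{The starting point.} A Banach--Lie group is a metrizable Banach manifold, hence an absolute neighborhood retract \cite{Pal66}. Embed the compact metrizable set $S(G|Y)$ in the Hilbert cube. Its inclusion in $\Gamma$ extends to a neighborhood in the cube. By Tietze's theorem, $S$ therefore extends to a continuous map $T$ from a neighborhood of $G|Y$ to $\Gamma$. Given $\delta_0>0$, properness provides a compact neighborhood $D$ of $Y$ such that $T$ is defined on $G|D$ and satisfies $\norm{\Ad T(g)^{-1}}\le\beta$ and $\norm w\le\delta_0$ there. We replace $G$ by the compact groupoid $G|D$.

\emph{The recursive step.} Suppose that $T=S$ on $G|Y$, that $\norm{\Ad T(g)^{-1}}\le2\beta$, and that $\norm w\le\delta$, with $\delta>0$ small. We construct a continuous map $a:G\to\mathfrak g$, vanishing on $G|Y$ and with $\norm a\le2\delta$, such that $T'=Te^a$ has $\norm{w'}\le C\delta^2$.

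Expanding $T(kgh)$ in two ways and using \eqref{eq:cocycle} gives
\[
T(h)^{-1}W(k,g)T(h)\cdot W(kg,h)=W(g,h)\,W(k,gh).
\]
Consequently
\[
\norm{\Ad T(h)^{-1}w(k,g)+w(kg,h)-w(g,h)-w(k,gh)}\le C_1\delta^2 .
\]
Extend $w$ continuously to $G\times G$, keeping $\norm w\le\delta$, and put $a_\lambda(g)=\int w(k,g)\,d\lambda(k)$ for $\lambda\in P$. For $\lambda\in P_{tg}$, integration in $k$ gives
\[
\norm{\Ad T(h)^{-1}a_\lambda(g)+a_{\lambda g}(h)-w(g,h)-a_\lambda(gh)}\le C_1\delta^2 .
\]
Moreover $a_\lambda(g)=0$ if $g\in G|Y$ and $\lambda\in P_{tg}$ is carried by $t^{-1}(Y)$, because $w$ vanishes on composable pairs in $G|Y$. By transfer there is a $\nu$ such that $g\mapsto a_{\nu_{tg}}(g)$ satisfies the corresponding inequality with $C_1+1$ in place of $C_1$, and has norm less than $\delta^2$ on $G|Y$. Subtract a continuous extension, of norm at most $\delta^2$, of its restriction to $G|Y$. We obtain a map $a$ with $\norm a\le2\delta$, $a=0$ on $G|Y$, and
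\[
\norm{\Ad T(h)^{-1}a(g)+a(h)-w(g,h)-a(gh)}\le C_2\delta^2 .
\]
For $T'=Te^a$ we have
\[
W'(g,h)=e^{-a(h)}\,e^{-\Ad T(h)^{-1}a(g)}\,e^{w(g,h)}\,e^{a(gh)} .
\]
Hence $\norm{w'}\le C\delta^2$, as claimed. Note also that $\norm{\Ad T'(g)^{-1}}\le e^{C_3\delta}\norm{\Ad T(g)^{-1}}$.

\emph{Passage to the limit.} Choose $\delta_0$ so small that the step applies for all $\delta\le\delta_0$, that $C\delta_0\le1/2$, and that $e^{2C_3\delta_0}\le2$. The step can then be repeated indefinitely with $\delta_n=2^{-n}\delta_0$. It produces maps $T_{n+1}=Te^{a_0}\cdots e^{a_n}$, with $\norm{a_n}\le2\delta_n$, all equal to $S$ on $G|Y$. For small $\delta_0$ the logarithms of the products $e^{a_0}\cdots e^{a_n}$ are defined, and consecutive ones differ by $O(\delta_n)$. So they converge uniformly, and the $T_n$ converge to a continuous map with $W=1$. This is a $\sigma$-homomorphism extending $S$, and we take for $V$ the interior of $D$. \qed

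\section{Global extensions}\label{sec:global}

Following \cite{Tre24}, a Banach $\bA$-module bundle $E$ is \emph{locally presentable of type $\bE$} if, locally on the base, it receives a fiberwise split surjective $\bA$-linear morphism from the trivial bundle with fiber $\bE$. It is of \emph{finite type} if $\bE$ can be taken finitely generated.

\begin{thm}\label{thm:global} Let $G\tto X$ be tame and let $\sigma$ be any $\bA$-valued multiplier. Let $S$ be any strongly continuous $\sigma$-representation of $G(x)$ on a Banach $\bA$-module $\bE$. There is a $\sigma$-representation $R$ of $G$ on a Banach $\bA$-module bundle $E\to X$ whose isotropy representation at $x$ is equivalent to $S$. Each of the following can be arranged in addition.
\begin{itemize}
\item[(i)] If $S$ is uniformly continuous, $E$ is locally presentable of type $\bE$.
\item[(ii)] If $S$ is isometric and $\sigma$ is of compact type, both $R$ and the equivalence are isometric.
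\item[(iii)] If $\bA=\C$ and $\sigma$ and $S$ are unitary, $E$ is a Hilbert bundle, and both $R$ and the equivalence are unitary.
\end{itemize}
Assertion (i) can be combined with (ii) or (iii). \end{thm}

For an arbitrary proper groupoid the theorem applies to the restriction to a compact neighborhood of $x$. So the local extension problem on Banach bundles is always solvable. In the unitary case one can sometimes return to the trivial bundle.

\begin{cor}\label{cor:finite} Let $G\tto X$ be proper and second countable, with $X$ of finite covering dimension. Every strongly continuous unitary representation of $G(x)$ on $\ell^2$ extends to a strongly continuous homomorphism of $G$ into the unitary group of $\ell^2$. \end{cor}

\begin{proof} Decompose the representation into countably many finite-dimensional ones, and extend each to a Hilbert bundle of finite type. Take their sum together with countably many copies of the trivial line bundle over $X\smallsetminus Gx$, extended by zero. This is a separable continuous field of infinite-dimensional Hilbert spaces over a finite-dimensional paracompact space. Any such field is trivial \cite{DD63}, \cite[10.8.7]{Dix77}. Compose a trivialization with a constant unitary so that it is the identity at $x$. \end{proof}

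\subsection*{Proof of the global extension theorem}

Let $\sigma$ have values in a Banach--Lie group $\Gamma$. A \emph{cocycle} on a family $\{C_i\}$ of subsets of $X$ is a family of continuous maps $R_{ij}:t^{-1}(C_i)\cap s^{-1}(C_j)\to\Gamma$ with $R_{ij}(g)R_{jk}(h)=\sigma(g,h)R_{ik}(gh)$.

\begin{prop}\label{prop:cocycle} Let $G$ be tame, $Y$ compact, and $S:G|Y\to\Gamma$ a $\sigma$-homomorphism. There is a cocycle on a family of open sets $V_i$ such that $U=\bigcup V_i$ is invariant, $Y\subset V_0$, and $R_{00}$ extends $S$. If $s$ is open we may take $U=GV_0$. \end{prop}

\begin{proof} A cocycle on a finite family of compact sets $C_i$, $i\in J$, is a $\sigma$-homomorphism on a restriction of the proper groupoid $G\times J\times J\tto X\times J$ to a compact set. By Theorem~\ref{thm:local} it extends to a family of compact neighborhoods. We call this operation \emph{thickening}.

Fix such a cocycle, and let $W$ be the closed set $G(\bigcup C_i)$. A \emph{frame} over a compact set $D\subset W$ is a family of continuous maps $f_i:t^{-1}(C_i)\cap s^{-1}(D)\to\Gamma$ with $R_{ji}(l)f_i(k)=\sigma(l,k)f_j(lk)$. For example, $i\mapsto R_{ij}$ is a frame over $C_j$. Given frames $f$ over $D$ and $f'$ over $D'$, and $g\in t^{-1}(D)\cap s^{-1}(D')$, put
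\[
R_{ff'}(g)=\sigma(k,g)\,f_i(k)^{-1}f'_i(kg),
\]
where $k$ is any arrow from $tg$ to some $C_i$. By \eqref{eq:cocycle} this is independent of $(i,k)$, satisfies the cocycle identity, and gives back the original cocycle on the original frames. It is continuous, because the triples $(i,k,g)$ form a compact space which maps onto its domain. So any collection of frames can be adjoined to the cocycle.

Each $y\in W$ has a compact neighborhood $D_y$ in $W$ which carries a frame. Indeed, choose an arrow $u$ from some $C_j$ to $y$. Then $f_i(k)=\sigma(k,u)R_{ij}(ku)$ is a frame over $\{y\}$. Adjoin it, thicken, and intersect the resulting neighborhood of $y$ with $W$.

Now thicken $S$ to a compact neighborhood $C_0$ of $Y$, with interior $V_0$. If $s$ is open, $U=GV_0$ is an open subset of $W=GC_0$. Adjoin frames over all the $D_y$, $y\in U$, and restrict to $V_0$ and the open sets $U\cap\operatorname{int}D_y$.

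If $X$ is the increasing union of compact sets $X_n$, we enlarge the finite family recursively, starting from $\{C_0\}$. Let $W_n$ be the saturation of the $n$th family. Cover $W_n\cap X_n$ by finitely many sets $D_y$, adjoin their frames, and thicken the new sets, leaving the old ones unchanged. The interiors $V_i$ of all the sets obtained in this way have union $\bigcup W_n$, which is invariant. \end{proof}

\begin{lem}\label{lem:bundle} In Proposition \ref{prop:cocycle}, let $\sigma$ be $\bA$-valued and let $\Gamma$ be $\GL_{\bA}(\bE)$ or a norm compact subgroup of it. There is a $\sigma$-representation $R$ of $G$ on a locally presentable bundle $E$ of type $\bE$, with an $\bA$-linear trivialization near $Y$ in which $R$ restricts to $S$. If $\Gamma$ consists of isometries (unitaries), then $R$ and the trivialization can be taken isometric (unitary). \end{lem}

\begin{proof} Glue the bundles $V_i\times\bE$ by the transition functions $R_{ij}(1y)$, and write $[y,e]_i$ for the points of the result. Then $R(g)[sg,e]_j=[tg,R_{ij}(g)e]_i$ is a $\sigma$-twisted action of $G|U$. Take $c$ as in Lemma~\ref{lem:sections}(a).

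Over $\supp c$ we need a continuous module norm which is locally equivalent to the chart norms $\abs\cdot_i$. If $\Gamma$ consists of isometries, the chart norms agree and we use them. Otherwise, if $X$ is $\sigma$-compact, we combine them by a partition of unity on $\supp c$. If $s$ is open, we choose $\psi\in C_c(V_0)$, $\psi\ge0$, positive on $Y$, and shrink $U$ to the saturation of $\{\psi>0\}$ before choosing $c$. For $v$ over $y$ we then put $\abs v=\sup_{k\in G_y}\psi(tk)\abs{R(k)v}_0$. Properness makes this upper semicontinuous and locally bounded above by a multiple of a chart norm. Openness of $s$ gives lower semicontinuity and the reverse bound.

We finish as in \cite[Cor.~13]{Tre24}. Keep the fibers where $c>0$ and put $E_y=0$ elsewhere. Topologize $E$ by (B1), using the sections $c\zeta$ with $\zeta$ continuous over $\supp c$. The maps $(y,e)\mapsto c(y)[y,e]_i$ are local presentations. Since $c$ is invariant, $R$ is continuous on $E$ by (B3). \end{proof}

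\begin{proof}[Proof of Theorem \ref{thm:global}] For uniformly continuous $S$ apply Lemma~\ref{lem:bundle} with $Y=\{x\}$, taking $\Gamma$ as in the proof of Corollary~\ref{cor:linear}(a) or (b). A unitary $\sigma$-representation of a compact group is a Hilbert sum of finite-dimensional ones, by the Peter--Weyl theorem for the associated central extension. So (iii) follows by taking a Hilbert sum of extensions. It remains to treat an arbitrary $S$, together with (ii). Put $K=G(x)$.

\emph{Step 1: a $G$-space $\Omega$ which is open and proper over $X$.} Let $\alpha$ run over the pairs $(\pi,v)$, where $\pi$ is a unitary representation of $K$ on some $\C^n$ and $v\in\C^n$ is a unit vector. Extend $\pi$ by Lemma~\ref{lem:bundle} to a Hilbert bundle $F^\alpha$, and let $c_\alpha$ be the invariant function used in its construction. Let $\Omega^\alpha\subset F^\alpha$ have as fiber over $y$ the closed ball of radius $c_\alpha(y)$. Locally $\Omega^\alpha$ is the image of a trivial bundle of unit balls under a presentation $(y,e)\mapsto c_\alpha(y)[y,e]_i$, or else the zero section. So $\Omega^\alpha\to X$ is proper, open and surjective.

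The fiber product $\Omega\to X$ of all the $\Omega^\alpha$ has the same three properties, and $G$ acts on it continuously. By the Peter--Weyl theorem, the point $\omega\in\Omega_x$ with coordinates $v$ has trivial stabilizer. The transformation groupoid $H=G\ltimes\Omega$ is proper. It is tame, because its source map is open if that of $G$ is, and $\Omega$ is $\sigma$-compact if $X$ is.

\emph{Step 2: a large representation of $G$.} Pull $\sigma$ back to $H$. On the restriction of $H$ to the compact set $K\omega$, the map $(l,k\omega)\mapsto\sigma(l,k)\,\id_{\bE}$ is a $\sigma$-homomorphism by \eqref{eq:cocycle}. Lemma~\ref{lem:bundle} extends it to a $\sigma$-representation $\rho$ of $H$ on a bundle $\mathcal E\to\Omega$, trivialized with fiber $\bE$ over an open set $N\supset K\omega$. In case (ii) we take for $\Gamma$ the image of $Z_0$, so that $\rho$ and the trivialization are isometric.

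Let $F_y=\Sec(\Omega_y;\mathcal E)$ with the supremum norm. For $f\in\Sec(\Omega;\mathcal E)$ the function $y\mapsto\sup_{\Omega_y}\abs f$ is continuous, since $\Omega\to X$ is open and proper. By (B1) and (B2) the $F_y$ form a Banach $\bA$-module bundle. Put
\[
(R(g)f)(gz)=\rho(g,z)f(z),\qquad f\in F_{sg},\ z\in\Omega_{sg}.
\]
This is $\sigma$-multiplicative and locally bounded. To see that it is continuous, let $f\in\Sec(\Omega;\mathcal E)$ and $g_0\in G$, and choose $f'\in\Sec(\Omega;\mathcal E)$ extending $R(g_0)(f|\Omega_{sg_0})$. By properness of $\Omega\to X$, $\sup_{z\in\Omega_{sg}}\abs{\rho(g,z)f(z)-f'(gz)}$ tends to $0$ as $g\to g_0$. Now (B3) applies.

\emph{Step 3: an equivariant embedding $\bE\to F_x$.} Every compact group is a Dugundji compactum \cite{Usp90}. This means that for each embedding of $K$ in a compact space there is a positive unital linear extension operator for continuous functions. Applying this to $K\simeq K\omega\subset\Omega_x$, we get a continuous map $z\mapsto\lambda_z$ from $\Omega_x$ to $\Prob(K)$ with $\lambda_{k\omega}=\delta_k$. Let $\psi:\Omega_x\to[0,1]$ be continuous, supported in $N$ and equal to $1$ on $K\omega$. Define bounded $\bA$-linear maps $j_0,j:\bE\to F_x$ by
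\[
(j_0e)(z)=\psi(z)\int_KS(k)^{-1}e\,d\lambda_z(k),\qquad je=\int_KR(l)\,j_0\,S(l)^{-1}e\,dl .
\]
Invariance of Haar measure gives $R(l)j=jS(l)$. Furthermore
\[
\bigl(R(l)j_0S(l)^{-1}e\bigr)(lk\omega)=\sigma(l,k)S(k)^{-1}S(l)^{-1}e=S(lk)^{-1}e,
\]
so that $(je)(\omega)=e$. Thus $j$ is bounded below. In case (ii) we also have $\norm j\le1$, so $j$ is an isometry.

\emph{Step 4: cutting down along the orbit.} Let $O=Gx$. Put $E_{tg}=R(g)j\bE$ for $g\in G_x$, and $E_y=F_y$ for $y\notin O$. These closed submodules form an invariant subset $E\subset F$. It is a Banach bundle provided that the projection $q:F\to X$ restricts to an open map on $E$.

The map $t:G_x\to O$ is proper and its fibers are the $K$-orbits, so it is a quotient map and is open. If $\mathcal O\subset F$ is open, then
\[
q(\mathcal O\cap E)\cap O=t\{g\in G_x:R(g)je\in\mathcal O\text{ for some }e\in\bE\}
\]
is therefore open in $O$. Its complement in $O$ is closed in $X$, and $q(\mathcal O\cap E)$ is obtained by removing that complement from the open set $q(\mathcal O)$. So $E$ is a Banach bundle, and $j:\bE\to E_x$ is the required equivalence. \end{proof}

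\section{Tannakian reconstruction}\label{sec:tannaka}

Let $\Rep(G)$ be the complex tensor category of unitary representations of $G$ on complex Hilbert bundles of finite type, and let $\Phi_x$ be the fiber functor at $x$. The \emph{tannakian bidual} $\Bid(G)\tto X$ has as arrows from $x$ to $y$ the self-conjugate tensor preserving isomorphisms $\gamma:\Phi_x\to\Phi_y$. It carries the coarsest topology making all functions $\gamma\mapsto\langle\gamma_R\zeta(s\gamma),\eta(t\gamma)\rangle$ continuous, where $\zeta,\eta$ are continuous sections of the bundle of $R$ \cite[Def.~17]{Tre24}. These definitions involve no measures, nor does that of the continuous homomorphism $\pi:G\to\Bid(G)$, $\pi(g)_R=R(g)$. The next result extends \cite[Thm.~18]{Tre24}.

\begin{thm}\label{thm:tannaka} For every tame groupoid, and in particular for every compact Hausdorff groupoid, $\pi:G\to\Bid(G)$ is an isomorphism of topological groupoids. \end{thm}

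\begin{proof} We use the following consequence of classical Tannaka duality \cite[Lem.~16]{Tre24}. The homomorphism from $G(x)$ to the self-conjugate tensor preserving endomorphisms of $\Phi_x$ is bijective, provided that every finite-dimensional $G(x)$-module embeds in some $\Phi_x(R)$, and that every $G(x)$-equivariant linear map $\Phi_x(R)\to\Phi_x(R')$ comes from an intertwiner.

The first condition holds by Theorem~\ref{thm:global}. For the second, let $R,R'$ act on $E,E'$. An equivariant map $E_x\to E'_x$ is an invariant vector in the fiber at $x$ of the Hilbert bundle $\overline E\otimes E'$. Lemma~\ref{lem:sections}(b) extends it to a continuous invariant section, and contraction with this section is an intertwiner. So $\pi$ is bijective on isotropy groups.

If $y\notin Gx$, Lemma~\ref{lem:sections}(a) gives an invariant function with $c(x)=1$ and $c(y)=0$. It is an endomorphism of the unit representation, and naturality with respect to it excludes any isomorphism $\Phi_x\to\Phi_y$. Hence $\pi$ is bijective.

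The defining functions separate the arrows of $\Bid(G)$, so $\Bid(G)$ is Hausdorff. Those of the unit representation show that its source and target maps are continuous. For compact $C\subset X$, the continuous bijection $G|C\to\Bid(G)|C$ has compact domain and is thus a homeomorphism. The interiors of the sets $\Bid(G)|C$ cover $\Bid(G)$, so $\pi^{-1}$ is continuous. \end{proof}

\section{Appendix}\label{sec:appendix}

We collect the examples which delimit the preceding results. All the groupoids in them have Haar systems.

\begin{exm}\label{exm:strong} \emph{Uniform continuity cannot be dropped on the trivial bundle.} Let $L=\mathrm{SU}(2)^{\N}$, and let $K=\mathrm U(1)^{\N}$ be its maximal torus. Let $G$ be the transformation groupoid of $L$ acting on $X=L/K=(S^2)^{\N}$. It is compact and metrizable, and its isotropy group at the base point $x=(x_i)$ is $K$. Let $S$ be the diagonal representation of $K$ on $\ell^2$. It is unitary and strongly continuous.

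Suppose that $S$ extends to a complex representation $R$ of $G|V$ on $V\times\ell^2$. For $e\in\ell^2$, the function $f_e(l)=R(l,x)^{-1}e$ is continuous and satisfies $f_e(lk)=S(k)^{-1}f_e(l)$. It is therefore a section over $V$ of $\bigoplus_i\mathcal L_i$, where $\mathcal L_i$ is the Hopf line bundle on the $i$th sphere.

For some $m$, the set $V$ contains the compact set $X'=\{(x_1,\dots,x_m)\}\times\prod_{i>m}S^2$. Any $m+1$ independent vectors $e$ give pointwise independent sections over $X'$. By compactness they remain independent after projection to $\mathcal L_1\oplus\dots\oplus\mathcal L_n$, for some $n>m$. The Chern class $c_{n-m}$ of this rank $n$ bundle must then vanish on $\prod_{m<i\le n}S^2\subset X'$. But there it equals $\prod_{m<i\le n}c_1(\mathcal L_i)$, which is not zero. So no such extension exists. The same example shows that Corollary~\ref{cor:finite} needs its hypothesis on the dimension. \end{exm}

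\begin{exm}\label{exm:isometry} \emph{Isometric local extensions need not exist for general coefficients.} For $n\ge2$ let $\bA_n$ be the real algebra $\C$, normed so that its unit ball is the convex hull of the $2n$th roots of unity. This is a Banach algebra, and its elements with $\abs a=\abs{a^{-1}}=1$ are exactly those roots. Let $\bA$ be the $\ell^\infty$-product of the $\bA_n$. Let $u_n\in\bA$ have coordinate $e^{i\pi/n}$ in position $n$ and $1$ elsewhere, so that $u_n\to1$.

Let $G$ be the compact group bundle over $\{2,3,\dots,\infty\}$ with fibers $\{1,g_n\}\simeq\Z/2$ at $n$ and trivial fiber at $\infty$. Setting $\sigma(g_n,g_n)=u_n$ defines an isometric multiplier. The trivial representation of $G(\infty)$ on $\bE=\bA$ is isometric and uniformly continuous. In an isometric local extension, $g_n$ would act for large $n$ by some $a\in\bA$ with $\abs a=\abs{a^{-1}}=1$ and $a^2=u_n$. The $n$th coordinate of $a$ would be a $2n$th root of unity with square $e^{i\pi/n}$, and there is none. \end{exm}

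\begin{exm}\label{exm:proper} \emph{Compact isotropy groups do not suffice.} Let $\tau$ be an involution in the alternating group $A_5$. In the trivial bundle with fiber $A_5$ over $\N\cup\{\infty\}$, consider the open subgroupoid with full fibers over $\N$ and fiber $\{1,\tau\}$ over $\infty$. Since $A_5$ is perfect, the character $\tau\mapsto-1$ has no continuous local extension with values in $\C^\times$. \end{exm}

\begin{exm}\label{exm:sharp} \emph{The estimates in Theorem \ref{thm:almost}.} Let $\beta\ge1$, and let $\bA=\R\oplus\R u$ with $u^2=1$ and $\abs{a+a'u}=\abs a+\beta\abs{a'}$. For $G=\{1,g\}$, $\bE=\bA$ and $0<\epsilon\le1/10$, put $T(1)=1$ and $T(g)=(1+\epsilon)u$. Then $b=(1+\epsilon)\beta$ and $r=2\epsilon+\epsilon^2$. An $\bA$-linear representation sends $g$ to $\pm1$ or $\pm u$, so it lies at distance at least $\epsilon\beta\ge br/3$ from $T$. Hence $4br$ is optimal up to a constant factor.

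Next let $G=[0,1]\times\Z/3$, let $\chi$ be a nontrivial character of $\Z/3$, and put $T(\tau,g)=1-\tau+\tau\chi(g)$. The defect is at most $3\tau(1-\tau)\le3/4$, and it vanishes at both endpoints. A representation as in Theorem~\ref{thm:almost} would be a continuous path of characters from $1$ to $\chi$, which is impossible. So the theorem fails with $3/4$ in place of $1/4$. \end{exm}

\begin{thebibliography}{99}
\small
\bibitem{AHK26} D.~Anglewitz, P.~Hermle and H.~Kreidler, \emph{Compactifications of abelian group bundles and a topological Halmos--von Neumann-type theorem}, arXiv:2608.28335.
\bibitem{Chi24} A.~Chirvasitu, \emph{Straightening Banach-Lie-group-valued almost-cocycles}, arXiv:2401.14929.
\bibitem{Chi25} A.~Chirvasitu, \emph{Equivariant Banach-bundle germs}, arXiv:2511.13511.
\bibitem{Dei16} A.~Deitmar, \emph{On Haar systems for groupoids}, arXiv:1605.08580.
\bibitem{Dix77} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
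\bibitem{DD63} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France 91 (1963), 227--284.
\bibitem{EK20} N.~Edeko and H.~Kreidler, \emph{Uniform enveloping semigroupoids for groupoid actions}, arXiv:2009.13206.
\bibitem{EM09} H.~Emerson and R.~Meyer, \emph{Equivariant embedding theorems and topological index maps}, arXiv:0908.1465.
\bibitem{Fel77} J.~M.~G.~Fell, \emph{Induced representations and Banach $*$-algebraic bundles}, Lecture Notes in Math. 582, Springer, 1977.
\bibitem{GKR74} K.~Grove, H.~Karcher and E.~A.~Ruh, \emph{Group actions and curvature}, Invent. Math. 23 (1974), 31--48.
\bibitem{dlHK77} P.~de~la~Harpe and M.~Karoubi, \emph{Repr\'esentations approch\'ees d'un groupe dans une alg\`ebre de Banach}, Manuscripta Math. 22 (1977), 293--310.
\bibitem{Joh88} B.~E.~Johnson, \emph{Approximately multiplicative maps between Banach algebras}, J. London Math. Soc. (2) 37 (1988), 294--316.
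\bibitem{Kaz82} D.~Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. 43 (1982), 315--323.
\bibitem{Mic56} E.~Michael, \emph{Continuous selections. I}, Ann. of Math. (2) 63 (1956), 361--382.
\bibitem{MZ55} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.
\bibitem{Pal66} R.~S.~Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.
\bibitem{Tre24} G.~Trentinaglia, \emph{Almost representations of groupoids on Banach bundles}, arXiv:2406.00728.
\bibitem{Usp90} V.~V.~Uspenskii, \emph{Topological groups and Dugundji compacta}, Math. USSR-Sb. 67 (1990), 555--580.
\bibitem{Zun06} N.~T.~Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ecole Norm. Sup. (4) 39 (2006), 841--869.
\end{thebibliography}

\end{document}
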